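\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,textwidth=425pt,textheight=650pt,marginratio=1:1]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\nb}{\overline{\mathfrak{n}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Paley-Wiener theorem via Gronwall's inequality]
{The Paley-Wiener theorem for Harish-Chandra modules via Gronwall's inequality}
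\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Paley-Wiener theorem for Harish-Chandra modules due
to Gimperlein, Kr\"otz, Kuit and Schlichtkrull. It rests on a first order
differential inequality for matrix coefficients. It also improves the bound:
vectors with small radius of analyticity $r$ are obtained from test functions
supported in a ball of radius $O(\log\frac1r)$, which is the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a real reductive algebraic group with Lie algebra $\gf$ and
maximal compact subgroup $K$, and $V$ is a Harish-Chandra module for $(\gf,K)$.
The Casselman-Wallach globalization $V^\infty$ of $V$ contains two smaller
globalizations: the space $V^\omega$ of analytic vectors, and the minimal
globalization $V_{\min}=C_c^\infty(G)*V$. Schmid \cite{S} announced that
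\begin{equation}\label{eq Schmid}
V_{\min}=V^\omega ,
\end{equation}
see also \cite{KS}. This identity extends the Helgason conjecture, which had been
settled in \cite{K6}.

Gimperlein, Kr\"otz, Kuit and Schlichtkrull \cite{GKKS} proved a quantitative form
of \eqref{eq Schmid}, which compares a filtration of the left side with one of the
right side. To define these, fix a Cartan decomposition $G=K\exp(\af)K$ and a
Cartan-Killing norm on $\gf$. For $R>0$ let $C_R^\infty(G)$ consist of the smooth
functions supported in
$$B_R:=K\exp\{X\in\af\mid \|X\|\le R\}K ,$$
and put
$$V_R^{\min}:=C_R^\infty(G)*V .$$
This space is topologized as a quotient of $C_R^\infty(G)\otimes V_f$, where
$V_f\subset V$ is any finite dimensional generating subspace. For $r>0$ put
$$K_\C(r):=K\exp\{iZ\mid Z\in\kf,\ \|Z\|<r\}.$$
A vector $v\in V^\infty$ belongs to $V_r^\omega$ if its orbit map $k\mapsto k\cdot v$
extends to a holomorphic map $f_v:K_\C(r)\to V^\infty$. The topology on
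$V_r^\omega$ is that of locally uniform convergence of $f_v$.

\subsection{The analytic inclusion}
The main result of \cite{GKKS} is the following, from which \eqref{eq Schmid} and
the Helgason conjecture are deduced there.

\begin{theorem}[{\cite[Th.~1.2]{GKKS}}]\label{thm GKKS}
There are $c,R_0>0$, depending on $G$ alone, such that $V_r^\omega$ embeds
continuously into $V_R^{\min}$ for every Harish-Chandra module $V$ whenever
$R>R_0$ and $(\log R)^2/R^2<cr$.
\end{theorem}

The purpose of this note is to give a simpler proof. It yields a stronger statement.

\begin{theorem}\label{thm main}
There are $c_1,c_2>0$, depending on $G$ alone, such that $V_r^\omega$ embeds
continuously into $V_R^{\min}$ for every Harish-Chandra module $V$ and all
$r,R>0$ with
$$r>c_1\log\coth(c_2R).$$
\end{theorem}

As $\log\coth(c_2R)\sim 2e^{-2c_2R}$ for $R\to\infty$, Theorem \ref{thm GKKS}
follows, with $c=1$. Exponential decay in $R$ is the best one can have, see
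Remark \ref{rmk sharp}.

\subsection{Method and earlier work}
In \cite{GKKS} the problem is reduced to the spherical principal series and solved
by interpolation in Helgason's Paley-Wiener space. That requires Kostant's theory
of the spherical principal series, the factorization of intertwining operators,
and estimates for products of Gamma functions. None of this is needed here, and all
modules, reducible or not, are treated at once.

Our argument runs as follows. By duality it suffices to bound from below the
functions $k\mapsto\la\pi(k\exp X)x,\xi\ra$ on $K$ at one fixed regular point
$X=X_0\in\af$. Here $x$ runs through finitely many generators of $V$, and $\xi$ is a
unit vector of arbitrary $K$-type $\tau$. As functions of $X$ they satisfy a first
order differential inequality, in which $\tau$ enters only through the term
$|\tau|/\sinh(\min_{\alpha>0}\alpha(X))$. This term is integrable along regular
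rays. Hence Gronwall's inequality bounds the matrix coefficients on a whole cone by
their size at $X_0$. The same inequality, read backwards for the finitely many
$K$-types of the generators, moves every $g\in G$ into that cone. We obtain an
upper bound on all of $G$, and the Casselman-Wallach theorem turns it into a bound
for $\|\xi\|$.

The Casselman-Wallach theorem, which underlies the definition of $V^\infty$ and is
also used in \cite{GKKS}, is the one deep result on which we rely. By itself it
says that a matrix coefficient is not small somewhere on $G$, at a place which
depends on $\tau$. The passage to a fixed compact set is the content of Sections
\ref{sec inequality} and \ref{sec lower}.

Several ingredients have a history. The translation of globalization theorems into
lower bounds for matrix coefficients is developed by Bernstein and Kr\"otz
\cite[Sect.~7]{BK}, from whom we take the norm \eqref{eq q}. To our knowledge such
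bounds also underlie Schmid's announcement \cite{S}. In \cite{GKS} the
Casselman-Wallach theory is used to show that $V^\omega$ is generated from $V$ by
rapidly decreasing analytic functions on $G$. Lemma \ref{lemma algebra} is a
filtered form of the finiteness theorem of Casselman and Osborne \cite{CO}. The
identity \eqref{eq radial} and the resulting differential equations go back to
Harish-Chandra, see \cite{CM} and \cite[Ch.~4]{W1}. Equations of this kind are
also the basis for the boundary values constructed in \cite{K6} and \cite{HHP}.
What we add is the dependence on $\tau$ in Proposition \ref{prop inequality} and
the way around the walls of the Weyl chamber in Proposition \ref{prop global}.

\section{Preliminaries}

As in \cite{GKKS}, $G$ is the group of real points of a connected reductive
algebraic group over $\R$. We write $\theta$ for the Cartan involution belonging
to $K$, and $\kappa$ for an invariant symmetric form on $\gf$ with
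$\|X\|^2=-\kappa(X,\theta X)$. Let $\Sigma$ be the set of roots of $\af$ in $\gf$,
let $\Sigma^+$ be a positive system, and put
$\nb=\bigoplus_{\alpha\in\Sigma^+}\gf^{-\alpha}$. Haar measure on $K$ has mass one.

For $g\in G$ let $\mu(g)$ be the element of the closed positive chamber in $\af$
with $g\in K\exp(\mu(g))K$, and set $|g|:=\|\mu(g)\|=|g^{-1}|$. Then
\begin{equation}\label{eq Cartan}
\|\mu(gg')-\mu(g')\|\le |g|\qquad(g,g'\in G),
\end{equation}
and in particular $|gg'|\le|g|+|g'|$. For semisimple groups this is
\cite[Lemma 2.3]{Ka}. The reductive case follows, because the central component of
$\mu$ is a homomorphism and is orthogonal to the semisimple component.

For $\tau\in\widehat K$ let $|\tau|$ be the norm of a highest weight. Equivalently,
$|\tau|$ is the largest operator norm of $d\tau(Z)$ for $Z\in\kf$, $\|Z\|\le1$.
By highest weight theory $\dim\tau$ is polynomially bounded in $|\tau|$, and
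$\sum_\tau e^{-\epsilon|\tau|}<\infty$ for all $\epsilon>0$.

We realize $V$ as the module of $K$-finite vectors in a Hilbert representation
$(\pi,\Hc)$ of $G$ on which $K$ acts unitarily, see \cite[Sect.~4.2]{W1}. Then
$V^\infty$ is the space of smooth vectors in $\Hc$, and $\Hc$ is the Hilbert sum
of the finite dimensional isotypical spaces $V[\tau]$. The component of $x\in\Hc$
in $V[\tau]$ is written $x_\tau$. By submultiplicativity $\|\pi(g)\|$ grows at
most exponentially in $|g|$.

A norm on a Harish-Chandra module is called $G$-continuous if the completion is a
Banach representation of $G$ with the given module of $K$-finite vectors. We use
the Casselman-Wallach theorem (\cite{C}, \cite[Ch.~11]{W2}) in the following form,
see \cite[Th.~1.1 and Cor.~3.10]{BK}.

\begin{theorem}\label{thm CW}
If $p$ and $q$ are $G$-continuous norms on a Harish-Chandra module, then there is
$C>0$ such that $p(\xi)\le C(1+|\tau|)^Cq(\xi)$ for all $\tau\in\widehat K$ and all
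$\xi$ of type $\tau$.
\end{theorem}

Constants denoted by a lower case $c$ depend only on $G$ and the structure fixed
on it. The letter $C$ stands for positive constants which may change from line to
line. They may depend on $V$, on the choices made for $V$, and on the point $X_0$
and the radii once these are fixed. They never depend on $\tau$ or on the other
variables of an estimate.

\section{Generalities on the two filtrations}

We need one elementary fact about each filtration. The first is one half of
\cite[Lemma 4.2]{GKKS}, for which we give a direct proof.

\begin{lemma}\label{lemma decay}
Let $0<r'<r$, and define a continuous seminorm on $V_r^\omega$ by
$$\nu(v):=\max\{\|f_v(k\exp iZ)\|\mid k\in K,\ Z\in\kf,\ \|Z\|\le r'\}.$$
Then
$$\|v_\tau\|\le\sqrt{\dim\tau}\;e^{-r'|\tau|}\,\nu(v)
\qquad(v\in V_r^\omega,\ \tau\in\widehat K).$$
\end{lemma}

\begin{proof}
The action of $K$ on $V[\tau]$ extends holomorphically to $K_\C$, and by analytic
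continuation $f_v(k)_\tau=k\cdot v_\tau$ for $k\in K_\C(r)$. Choose $Z\in\kf$ with
$\|Z\|\le r'$ such that the Hermitian operator $i\,d\tau(Z)$ has the eigenvalue
$r'|\tau|$. By Schur's lemma the average of $k^{-1}\exp(2iZ)k$ over $k\in K$ acts on
$V[\tau]$ as the scalar $\tr\tau(\exp 2iZ)/\dim\tau$. Hence
$$\nu(v)^2\ge\int_K\|\exp(iZ)k\cdot v_\tau\|^2\,dk
=\frac{\tr\tau(\exp 2iZ)}{\dim\tau}\,\|v_\tau\|^2
\ge\frac{e^{2r'|\tau|}}{\dim\tau}\,\|v_\tau\|^2 .\qedhere$$
\end{proof}

\begin{lemma}\label{lemma orbit}
Let $x\in V$ and $X_0\in\af$ with $\|X_0\|<R$. Then
$$h\mapsto\int_Kh(k)\,\pi(k\exp X_0)x\,dk$$
maps $L^2(K)$ continuously into $V_R^{\min}$.
\end{lemma}

\begin{proof}
Let $\psi$ run through a Dirac sequence of test functions which are invariant under
conjugation by $K$. The operators $\pi(\psi)$ preserve each $V[\tau]$ and converge
to the identity on it, so they are eventually invertible on it. Thus $x=\pi(\psi)y$
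for some $y\in V$ and some $\psi$ supported in $B_{R-\|X_0\|}$. The integral then
equals $\pi(\Psi_h)y$, where
$$\Psi_h(g):=\int_Kh(k)\,\psi(\exp(-X_0)k^{-1}g)\,dk .$$
The map $h\mapsto\Psi_h$ is continuous from $L^2(K)$ to $C_R^\infty(G)$, and we may
take $y\in V_f$.
\end{proof}

If $\Sigma$ is empty, then $\gf=\kf+\af$ with $\af$ central, and $V$ is finite
dimensional. Lemma \ref{lemma orbit} with $X_0=0$ then gives $V_R^{\min}=V$, so
that Theorem \ref{thm main} holds. From now on we assume $\Sigma\ne\emptyset$ and put
$$\beta(X):=\min_{\alpha\in\Sigma^+}\alpha(X),\qquad
\af^+:=\{X\in\af\mid\beta(X)>0\}.$$

\section{A differential inequality}\label{sec inequality}

\subsection{Choice of generators}
Let $\U_d$ be the space of elements of degree at most $d$ in the complex enveloping
algebra $\U(\gf)$. Let $\Bc$ be the subalgebra generated by $\kf$ and the invariants
$\U(\gf)^G$. Note that $\Bc$ contains $1$ and preserves each $V[\tau]$.

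\begin{lemma}\label{lemma algebra}
There exists $d\ge0$ with $\U_{d+1}\subset\nb\,\U_d+\U_d\,\Bc$.
\end{lemma}

\begin{proof}
Use $\kappa$ to view the symmetric algebra of $\gf_\C$ as the ring of polynomials on
$\gf_\C$. Let $I$ be the ideal generated by $\nb$, $\kf$ and the invariant
polynomials $\tr X^j$, $j\ge1$, taken in a faithful algebraic representation of $G$.
A zero of $I$ is orthogonal to $\kf+\nb$, so it lies in $\af_\C$ and is
diagonalizable. It is also nilpotent, and hence equal to $0$. By the
Nullstellensatz there is $d$ such that $I$ contains all homogeneous polynomials of
degree $d+1$.

The symbol of an element $u\in\U_{d+1}$ is therefore a combination of the generators
of $I$ with homogeneous coefficients of degree at most $d$. We lift this expression
to $\U(\gf)$ by symmetrizing each factor, placing the elements of $\nb$ on the left
and the other generators on the right. The lift lies in $\nb\,\U_d+\U_d\,\Bc$, and it
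differs from $u$ by an element of $\U_d$.
\end{proof}

Fix such a $d$ and a basis of $\U_d$, independently of $V$. Next choose a finite set
$\Lambda\subset\widehat K$ such that $F_0:=\bigoplus_{\tau\in\Lambda}V[\tau]$
generates $V$, and choose a basis of $F_0$. Let $x_1,\dots,x_n$ be the list of all
products $uw$, with $u$ in the basis of $\U_d$ and $w$ in the basis of $F_0$. These
vectors span the space $F:=\U_dF_0$, which is $K$-stable and contains $F_0$.

\subsection{Matrix coefficients along $K$}
For $x,\xi\in\Hc$ put
$$m_{x,\xi}(k):=\la\pi(k)x,\xi\ra\quad(k\in K),\qquad
p_\xi(x):=\|m_{x,\xi}\|_{L^2(K)} .$$
The seminorm $p_\xi$ is $K$-invariant. For $\xi\in V[\tau]$ it satisfies
\begin{align}
|\la x,\xi\ra|&\le\dim\tau\cdot p_\xi(x)&&(x\in\Hc),\label{eq point}\\
p_\xi(Zx)&\le|\tau|\,\|Z\|\,p_\xi(x)&&(x\in V^\infty,\ Z\in\kf).\label{eq Bernstein}
\end{align}
Indeed, $\la x,\xi\ra=\dim\tau\int_K\overline{\tr\tau(k)}\,m_{x,\xi}(k)\,dk$, which
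gives \eqref{eq point} by Cauchy-Schwarz. Moreover $m_{Zx,\xi}$ is the right
derivative along $Z$ of $m_{x,\xi}$, and the latter function is of type $\tau$ under
right translations. This gives \eqref{eq Bernstein}.

Equip $L^2(K)^n$ with the maximum of the norms of the components. For $\xi\in\Hc$ we
consider the smooth map
$$\Phi_\xi:\af\to L^2(K)^n,\qquad
\Phi_\xi(X):=\big(m_{\pi(\exp X)x_j,\,\xi}\big)_{j=1}^n ,$$
and its norm
$$\phi_\xi(X):=\|\Phi_\xi(X)\|=\max_j\,p_\xi(\pi(\exp X)x_j).$$
Matrix coefficients of different $K$-types are orthogonal, and the $x_j$ span $F$.
Therefore, for all $\xi\in\Hc$ and $X\in\af$,
\begin{align}
\phi_{\xi_\tau}(X)&\le\phi_\xi(X)&&(\tau\in\widehat K),\label{eq component}\\
p_\xi(\pi(\exp X)x)&\le C\|x\|\,\phi_\xi(X)&&(x\in F).\label{eq span}
\end{align}

\subsection{The inequality}
In the next result it is essential that the coefficient of $|\tau|$ does not depend
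on $V$.

\begin{prop}\label{prop inequality}
There is $c_0>0$ such that for all $\tau\in\widehat K$, $\xi\in V[\tau]$,
$X\in\af^+$ and $Y\in\af$
$$\|\partial_Y\Phi_\xi(X)\|\le
\Big(C+\frac{C+c_0|\tau|}{\sinh\beta(X)}\Big)\,\|Y\|\,\phi_\xi(X).$$
\end{prop}

\begin{proof}
Put $a=\exp X$. We have to estimate $p_\xi(\pi(a)Yx_j)$ for each $j$.

Let $E$ run through a fixed basis of $\nb$ consisting of root vectors. Apply Lemma
\ref{lemma algebra} to the finitely many products $Yu$, with $Y$ in a basis of $\af$
and $u$ in the basis of $\U_d$. The resulting identities in $\U(\gf)$ do not involve
$V$. We let them act on the basis of $F_0$. Since $\Bc F_0\subset F_0$, we obtain for
every $Y\in\af$ and every $j$ a decomposition
\begin{equation}\label{eq Yx}
Yx_j=x'+\sum_{E,i}\gamma_{E,i}\,Ex_i
\end{equation}
with $x'\in F$, $\|x'\|\le C\|Y\|$ and $\sum_{E,i}|\gamma_{E,i}|\le c\|Y\|$.

For $E\in\gf^{-\alpha}$ set $Z:=E+\theta E\in\kf$. Then
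$$\Ad(a^{-1})Z=e^{\alpha(X)}E+e^{-\alpha(X)}\theta E
=2\sinh\alpha(X)\,E+e^{-\alpha(X)}Z,$$
and consequently
\begin{equation}\label{eq radial}
2\sinh\alpha(X)\,\pi(a)Ex_i=Z\pi(a)x_i-e^{-\alpha(X)}\pi(a)Zx_i .
\end{equation}
We estimate the first term on the right by \eqref{eq Bernstein}. To the second we
apply \eqref{eq span}, noting that $Zx_i\in F$. This yields
$$p_\xi(\pi(a)Ex_i)\le\frac{\|Z\|\,|\tau|+C}{2\sinh\beta(X)}\,\phi_\xi(X).$$
Insert this in \eqref{eq Yx}, and use \eqref{eq span} once more for $x'$.
\end{proof}

\section{Lower bounds for matrix coefficients}\label{sec lower}

Fix $H\in\af^+$ so far from the walls that $\beta\ge1$ on the ball
$$D:=\{Y\in\af\mid\|Y-H\|\le1\},$$
and put $c_1:=c_0(1+\|H\|)$. Let $X_0\in\af^+$ be arbitrary, and put
$$r_0:=c_1\log\coth\big(\tfrac12\beta(X_0)\big).$$
This section is devoted to the following estimate.

\begin{theorem}\label{thm lower}
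For all $\tau\in\widehat K$ and $\xi\in V[\tau]$ one has
$$\|\xi\|\le C(1+|\tau|)^C\,e^{r_0|\tau|}\,\phi_\xi(X_0).$$
\end{theorem}

\subsection{Propagation in a cone}
Recall Gronwall's inequality: if a $C^1$-curve $\Phi$ in a Banach space satisfies
$\|\Phi'(t)\|\le\lambda(t)\|\Phi(t)\|$ on $[0,s]$ with $\lambda$ continuous, then
each of $\|\Phi(0)\|$ and $\|\Phi(s)\|$ is at most $\exp\int_0^s\lambda$ times the
other.

\begin{lemma}\label{lemma cone}
Let $\xi\in V[\tau]$, $Y\in D$ and $s\ge0$. Then each of the numbers
$\phi_\xi(X_0)$ and $\phi_\xi(X_0+sY)$ is at most $Ce^{Cs}e^{r_0|\tau|}$ times the
other.
\end{lemma}

\begin{proof}
Apply Gronwall's inequality to $t\mapsto\Phi_\xi(X_0+tY)$, with $\lambda$ taken from
Proposition \ref{prop inequality}. We have $\|Y\|\le1+\|H\|$ and
$\beta(X_0+tY)\ge\beta(X_0)+t$, and
$$\int_0^\infty\frac{dt}{\sinh(\beta(X_0)+t)}=\log\coth\big(\tfrac12\beta(X_0)\big).$$
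Hence $\int_0^s\lambda\le Cs+C+r_0|\tau|$.
\end{proof}

\subsection{From the cone to the whole group}
We first use Lemma \ref{lemma cone} for the finitely many $K$-types in $F_0$.

\begin{lemma}\label{lemma push}
For all $w\in F_0$, $\zeta\in\Hc$ and $s\ge0$ one has
$$|\la w,\zeta\ra|\le Ce^{Cs}\,\|w\|\,\phi_\zeta(X_0+sH).$$
\end{lemma}

\begin{proof}
Let $\tau\in\Lambda$. We claim that the seminorm $\xi\mapsto\phi_\xi(X_0)$ is a norm
on $V[\tau]$. Suppose $\phi_\xi(X_0)=0$. Proposition \ref{prop inequality} and
Gronwall's inequality give $\phi_\xi(tX_0)=0$ for $0<t\le1$, and by continuity
$\phi_\xi(0)=0$. So $\xi$ is orthogonal to all $x_j$. As $\xi\in F$, this forces
$\xi=0$.

Since $V[\tau]$ is finite dimensional and $\Lambda$ is finite, the claim, Lemma
\ref{lemma cone} and \eqref{eq component} give
$$\|\zeta_\tau\|\le C\phi_{\zeta_\tau}(X_0)
\le Ce^{Cs}\phi_{\zeta_\tau}(X_0+sH)\le Ce^{Cs}\phi_\zeta(X_0+sH)
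\qquad(\tau\in\Lambda).$$
Finally, $|\la w,\zeta\ra|\le\|w\|\sum_{\tau\in\Lambda}\|\zeta_\tau\|$.
\end{proof}

\begin{prop}\label{prop global}
For all $\tau\in\widehat K$, $\xi\in V[\tau]$, $w\in F_0$ and $g\in G$ one has
$$|\la\pi(g)w,\xi\ra|\le C\dim\tau\cdot e^{C|g|}\,e^{r_0|\tau|}\,\|w\|\,\phi_\xi(X_0).$$
\end{prop}

\begin{proof}
Put $s=|g|$ and $a=\exp(X_0+sH)$. Lemma \ref{lemma push} with $\zeta=\pi(g)^*\xi$
shows that
$$|\la\pi(g)w,\xi\ra|\le Ce^{Cs}\,\|w\|\,\max_j\,\max_{k\in K}\,|\la\pi(gka)x_j,\xi\ra| .$$
By \eqref{eq Cartan} the point $\mu(gka)$ is within distance $s$ of
$\mu(ka)=X_0+sH$. Thus
$$gka=k_1\exp(X_0+sY)k_2$$
for some $k_1,k_2\in K$ and $Y\in D$. As $\pi(k_2)x_j\in F$, it follows from
\eqref{eq point}, the $K$-invariance of $p_\xi$ and \eqref{eq span} that
$$|\la\pi(gka)x_j,\xi\ra|\le C\dim\tau\cdot\phi_\xi(X_0+sY).$$
Now apply Lemma \ref{lemma cone}.
\end{proof}

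\subsection{Proof of Theorem \ref{thm lower}}
Choose $L>0$ so large that $\|\pi(g)\|\le Ce^{L|g|}$ and that Proposition
\ref{prop global} holds with $e^{L|g|}$ in place of $e^{C|g|}$. For $\xi\in\Hc$ define
\begin{equation}\label{eq q}
q(\xi):=\sup\big\{e^{-L|g|}\,|\la\pi(g)w,\xi\ra|\ \big|\ g\in G,\ w\in F_0,\ \|w\|\le1\big\}.
\end{equation}
Then $q\le C\|\cdot\|$. Moreover $q$ is a norm, since $F_0$ generates $V$ and hence
$\pi(G)F_0$ spans a dense subspace of $\Hc$.

Consider the representation $\pi'(g):=\pi(g^{-1})^*$ on $\Hc$. It agrees with $\pi$
on $K$. Its $K$-finite vectors form a Harish-Chandra module $V'$, the complex
conjugate of the dual of $V$, and $V'[\tau]=V[\tau]$ as subspaces of $\Hc$. The
subadditivity of $|\cdot|$ gives
$$q(\pi'(g)\xi)\le e^{L|g|}q(\xi).$$
Hence $\pi'$ extends to a Banach representation on the completion of $(\Hc,q)$. The
admissible module $V'$ is dense in this completion, and so it is the module of
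$K$-finite vectors there. Thus both $\|\cdot\|$ and $q$ are $G$-continuous norms on
$V'$. For $\xi\in V[\tau]$ we conclude from Theorem \ref{thm CW} and Proposition
\ref{prop global} that
$$\|\xi\|\le C(1+|\tau|)^Cq(\xi)
\le C(1+|\tau|)^C\dim\tau\cdot e^{r_0|\tau|}\,\phi_\xi(X_0).$$
Since $\dim\tau$ is polynomially bounded, the theorem follows.\qed

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $c_1$ be as in Section \ref{sec lower}. Fix a unit vector $X_1\in\af^+$ and put
$c_2:=\frac12\beta(X_1)$. Neither constant depends on $V$.

Assume $r>c_1\log\coth(c_2R)$. Take $X_0=R'X_1$, with $0<R'<R$ so close to $R$ that
$r_0=c_1\log\coth(c_2R')<r$. Choose $r'$ with $r_0<r'<r$, and let $\nu$ be the
seminorm of Lemma \ref{lemma decay}. For $v\in V_r^\omega$ and $\xi\in\Hc$ we combine
that lemma with Theorem \ref{thm lower} and \eqref{eq component}:
\begin{align*}
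|\la v,\xi\ra|\le\sum_{\tau\in\widehat K}\|v_\tau\|\,\|\xi_\tau\|
&\le C\nu(v)\sum_{\tau\in\widehat K}(1+|\tau|)^Ce^{-(r'-r_0)|\tau|}\,\phi_{\xi_\tau}(X_0)\\
&\le C\nu(v)\,\|\Phi_\xi(X_0)\| .
\end{align*}
Both $\la v,\xi\ra$ and $\Phi_\xi(X_0)$ are conjugate linear in $\xi$. Therefore
$\Phi_\xi(X_0)\mapsto\la v,\xi\ra$ is a well defined linear functional of norm at most
$C\nu(v)$ on a subspace of $L^2(K)^n$. By the Hahn-Banach theorem there are
$h_1,\dots,h_n\in L^2(K)$ with $\sum_j\|h_j\|_{L^2}\le C\nu(v)$ and
$$\la v,\xi\ra=\sum_{j=1}^n\int_Kh_j(k)\,\la\pi(k\exp X_0)x_j,\xi\ra\,dk
\qquad(\xi\in\Hc).$$
This means that
\begin{equation}\label{eq formula}
v=\sum_{j=1}^n\int_Kh_j(k)\,\pi(k\exp X_0)x_j\,dk .
\end{equation}
By Lemma \ref{lemma orbit} we have $v\in V_R^{\min}$, and each continuous seminorm of
$V_R^{\min}$ is bounded on $V_r^\omega$ by a multiple of $\nu$. So the inclusion is
continuous.
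\end{proof}

\begin{rmk}\label{rmk sharp}
Two results of \cite{GKKS} show how sharp Theorem \ref{thm main} is. Let $V$ be
irreducible and infinite dimensional. By \cite[Lemma 4.2]{GKKS} the spaces
$V_r^\omega$ are described by the decay of $K$-types, so they decrease strictly with
$r$. By \cite[Prop.~1.1]{GKKS} there are $c',c''>0$ such that
$V_R^{\min}\subset V_{r'}^\omega$ for all $r'<c'e^{-c''R}$. An inclusion
$V_r^\omega\subset V_R^{\min}$ therefore forces $r\ge c'e^{-c''R}$. Together with
Theorem \ref{thm main} this shows that, as $r\to0$, the infimum of all $R$ with
$V_r^\omega\subset V_R^{\min}$ lies between two positive multiples of $\log\frac1r$.
We have not determined the best constants.
\end{rmk}

\end{document}
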